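\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}[thm]{Axiom}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Zavg}{Z_{\mathrm{avg}}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\tilde}{\widetilde}

\title{Affine Weyl Group Multiple Dirichlet Series\\ by Induction on the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a simply-laced affine Weyl group. Whitehead proved that four axioms single out a quadratic multiple Dirichlet series over $\F_q(T)$ with functional equations indexed by $W$, that it is meromorphic in a half-space, and that in type $\tilde A$ it continues to the largest possible half-space. We give a short proof which treats all types together. The series is defined by prescribing its residue at one pole in terms of series of smaller rank, and its properties follow by induction. The argument gives continuation to the largest possible half-space in types $\tilde D$ and $\tilde E$ as well.
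\end{abstract}

\section{Introduction}

\subsection{Motivations}

The aim of this paper is to simplify the construction of multiple Dirichlet series for affine Weyl groups over a rational function field. These are generating functions for products of quadratic residue symbols, one for each edge of a Dynkin diagram, and their poles govern moments of quadratic L-functions. For a finite diagram, the functional equations determine the series, and Chinta and Gunnells \cite{CG} construct it by averaging over the Weyl group. The fourth moment leads to the affine diagram $\tilde D_4$, studied by Bucur and Diaconu \cite{BD}. Averaging is still possible for such diagrams \cite{LZ,PW}, but the functional equations now leave a power series in one variable undetermined.

Diaconu and Pa\c sol \cite{DP} proposed axioms to remove this ambiguity. The main theorem of Whitehead's thesis \cite[Theorem 2.1.5]{W1} states that exactly one series satisfies them, for each simply-laced affine diagram other than $\tilde A_n$ with $n$ even. It further states that this series has the expected functional equations and is meromorphic in a half-space, which in type $\tilde A$ can be taken as large as possible. The proof takes residues in about half of the variables at once. The resulting function is found, up to a series in one variable, from functional equations worked out separately in each type, some by computer. In type $\tilde A$ the remaining factor is found by enumerating tuples of partitions.

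Whitehead extended this method to all $\tilde A_n$, $n\geq 2$, in \cite{W2}. Diaconu, Pa\c sol and Popa \cite{DPP} reached the largest half-space for $\tilde D_4$ by means of an additional functional equation. For a much more general form of the axioms, Sawin \cite{S} proved existence using perverse sheaves, and Sawin and Whitehead \cite{SW} proved functional equations.

\subsection{Methods and Main Results}

Our main result, Theorem \ref{main}, contains Whitehead's theorem and gives the largest half-space in every type. We take a residue in one variable only. In the notation introduced below, the series $Z_\Gamma$ of a diagram $\Gamma$ is \emph{defined} as the solution of the functional equations whose residue at each simple root $\alpha$ is
\begin{equation}\label{formula}
R_\alpha Z_\Gamma=\prod_{m\geq 1}\frac{1}{(1-t^{2m})(1-u^2t^{2m})}\ \prod_{\substack{\gamma\in\Phi^+\\ \ip{\gamma}{\alpha}=-1}}\frac{1}{1-u\y^{2\gamma+\alpha}}\ \prod_\Psi Z_\Psi .
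\end{equation}
Here $u$ stands for $\sqrt q$, $t$ is the monomial of the minimal imaginary root, and $\Psi$ runs over the components of the root system orthogonal to $\alpha$. These have smaller rank. So the right side is meromorphic and obeys the local-to-global axiom by induction, and both properties pass from the residue to the series.

Two short computations justify the definition. The first (Proposition \ref{slide}) evaluates a single coefficient in two ways to relate the residues at adjacent vertices. It replaces the type-by-type calculations of \cite[Chapter 5]{W1}. The second (Proposition \ref{diagonal}) is a recursion with two terms, which produces the first product in \eqref{formula}. It replaces the enumeration of \cite[Chapter 6]{W1}. Apart from the standard background recalled in this section, the only result we quote is a braid identity for rational functions in two variables from \cite{CG}.

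Several ideas come from earlier work. Diaconu, Ion, Pa\c sol and Popa \cite[Theorem A]{DIPP} proved the analogue of \eqref{formula} for finite root systems, where the first product is absent. They predicted an affine version up to a factor from the imaginary roots, checked it for $\tilde D_4$ and small $\tilde A_n$, pointed out its relevance to the local-to-global principle, and announced work on the general case. We use their normalization, but not their theorem. The uniqueness argument is that of \cite{DP,S}. The results of Section \ref{fes} are known \cite{BD,CG,LZ,PW,W1}, as is the passage from local to global functional equations; we include proofs. From \cite{W1} we take the ideas of testing the local-to-global axiom and the continuation on a residue, and of studying the lowest-order terms of the solution with trivial diagonal. We have not seen Propositions \ref{slide} and \ref{diagonal} elsewhere.

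\subsection{Further Directions}

Proposition \ref{slide} involves a single edge and holds for any graph. A version for multiple edges would be the first step toward the affine diagrams that are not simply-laced. Diagrams of indefinite type need more, since the functional equations then leave many more coefficients free.

\subsection{Background and Notation: Quadratic L-Functions}

Throughout, $q\equiv 1 \pmod 4$ is a prime power and polynomials in $\F_q[T]$ are monic. The letters $p,p'$ denote irreducible polynomials, and $q_p=q^{\deg p}$. Quadratic reciprocity reads $\res fg=\res gf$. For squarefree $g$ put
\[
L(x,\chi_g)=\prod_{p\nmid g}\Bigl(1-\res gp x^{\deg p}\Bigr)^{-1}.
\]
Call a Laurent polynomial $P$ \emph{symmetric} if $P(z)=P(1/z)$. With $v=\sqrt q$, we have
\begin{equation}\label{Lfe}
L(z/v,\chi_g)=\begin{cases}(1-vz)^{-1}& g=1,\\ z^kP(z)&\deg g=2k+1,\\ (1-z/v)\,z^kP(z)&\deg g=2k+2,\end{cases}
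\end{equation}
where $P$ is a symmetric Laurent polynomial depending on $g$. For $g\neq1$ this is the functional equation for the zeta function of the genus $k$ curve $Y^2=g(T)$; see \cite{R}.

\subsection{Background and Notation: Root Systems}\label{roots}

General references are \cite{K,M}. Let $\Gamma$ be one of the diagrams $\tilde A_n$ $(n\geq2)$, $\tilde D_n$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, with vertices $1,\dots,n+1$ and adjacency $i\sim j$. The simple roots $e_i$ are the standard basis of $\Lambda=\Z^{n+1}$. The pairing $\ip{e_i}{e_j}$ is $2$ if $i=j$, is $-1$ if $i\sim j$, and is $0$ otherwise. The height of $a\in\Lambda$ is $|a|=\sum a_i$. The letters $\alpha,\beta$ always denote simple roots. The reflections $\sigma_\alpha a=a-\ip a\alpha\alpha$ generate the Weyl group $W$, and we write $\sigma_i$ for $\sigma_{e_i}$.

The pairing is positive semidefinite, so $\|a\|=\sqrt{\ip aa/2}$ is a $W$-invariant seminorm. The radical is $\Z\delta$, where $\delta$ has positive coordinates and $|\delta|\geq3$. Since $\ip a\delta=0$,
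\begin{equation}\label{descent}
\text{every } a\notin\Z\delta \text{ has } \ip a\alpha>0 \text{ for some simple root }\alpha.
\end{equation}

The set of real roots $\Phi=\Phi^+\sqcup\Phi^-$ is the union of the $W$-orbits of the simple roots. An element $w\in W$ is determined by $I(w)=\Phi^+\cap w\Phi^-$. If $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$ is reduced, this set consists of the $\ell$ roots $\sigma_{i_1}\cdots\sigma_{i_{k-1}}e_{i_k}$.

The set $\Phi$ is the full preimage of a finite simply-laced root system in $\Lambda/\Z\delta$. Decomposing the orthogonal complement of $\alpha$ in that finite system, we see that $\Phi\cap\alpha^\perp$ is a possibly empty union of mutually orthogonal affine root systems $\Psi$, its \emph{components}. Each has smaller rank and the same $\delta$. Its diagram is either $\tilde A_1$ or on the list above. We give $\Psi$ the positive system $\Psi^+=\Psi\cap\Phi^+$. A simple root of $\Phi$ lying in $\Psi$ has height one, so it is simple in $\Psi$.

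Finally, for variables $\y=(y_1,\dots,y_{n+1})$ put $\y^a=\prod y_i^{a_i}$, let $w\in W$ act by $\y^a\mapsto\y^{wa}$, and set
\[
t=\y^\delta,\qquad \Omega=\{\y\in\C^{n+1}:|t|<1\}.
\]
As $\Phi^+$ is a finite union of progressions $\gamma+\Z_{\geq0}\delta$, the sum $\sum_{\gamma\in\Phi^+}\y^\gamma$ converges normally on $\Omega$.

\section{The Axioms and Their Reformulation}

\subsection{The Four Axioms}

Suppose that for every $q$ we are given weights $H(f)\in\C$, indexed by tuples $f=(f_1,\dots,f_{n+1})$ of monic polynomials. Put
\[
Z(\x)=\sum_f H(f)\prod_i x_i^{\deg f_i}=\sum_{a\geq0}c_a(q)\,\x^a,
\]
and write $p^a=(p^{a_1},\dots,p^{a_{n+1}})$. The axioms of \cite{DP,W1} are the following.

\begin{axiom}[Twisted Multiplicativity]\label{ax1}
If $\prod f_i$ and $\prod g_i$ are coprime, then $H(fg)=H(f)H(g)\prod\res{f_i}{g_j}$, the product being over ordered pairs $i\sim j$.
\end{axiom}

\begin{axiom}[Local to Global Principle]\label{ax2}
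Each $c_a$ is a polynomial of degree at most $|a|$, and $H(p^a)=q_p^{|a|}c_a(1/q_p)$.
\end{axiom}

\begin{axiom}[Dominance]\label{ax3}
If $|a|\geq2$, every term of $c_a$ has degree greater than $(|a|+1)/2$.
\end{axiom}

\begin{axiom}[Initial Conditions]\label{ax4}
If at most one $f_i$ differs from $1$, then $H(f)=1$.
\end{axiom}

Let $Z_i^+$ and $Z_i^-$ be the parts of $Z$ in which $\sum_{j\sim i}a_j$ is even and odd, respectively. Let $\sigma_i\x$ be obtained from $\x$ by replacing $x_i$ with $1/(qx_i)$, and $x_j$ with $\sqrt q\,x_ix_j$ for $j\sim i$. In the variables $\y=\sqrt q\,\x$ this is the faithful action of $W$ defined above.

\begin{thm}\label{main}
For each simply-laced affine diagram $\Gamma$, exactly one system of weights satisfies the four axioms. The series $Z(\x)$ converges near the origin, continues meromorphically to $|\x^\delta|<q^{-|\delta|/2}$, and cannot be continued across any boundary point of this domain. It has a group of functional equations isomorphic to $W$, generated by
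\begin{equation}\label{globalfe}
(1-x_i^{-1})Z_i^+(\sigma_i\x)=(1-qx_i)Z_i^+(\x),\qquad Z_i^-(\sigma_i\x)=\sqrt q\,x_iZ_i^-(\x).
\end{equation}
\end{thm}

The theorem of \cite{W1} omits $\tilde A_n$ for even $n$, and has the smaller domain $|\x^\delta|<q^{-|\delta|}$ in types $\tilde D$ and $\tilde E$.

\subsection{Self-Dual Series and Uniqueness}

A tuple $f=\prod_p p^{a_p}$ corresponds to a finitely supported family $(a_p)$ of nonnegative vectors in $\Lambda$. Given that $H(1,\dots,1)=1$, Axiom \ref{ax1} is equivalent by reciprocity to
\begin{equation}\label{twist}
H(f)=\varepsilon\bigl((a_p)\bigr)\prod_pH(p^{a_p}),\qquad \varepsilon\bigl((a_p)\bigr)=\prod_{\{p,p'\}}\res p{p'}^{\ip{a_p}{a_{p'}}},
\end{equation}
where $\{p,p'\}$ runs over unordered pairs of distinct primes. Accordingly, for a power series $X=\sum b_a(u)\y^a$ over $\Z[u^{\pm1}]$ with $b_0=1$, we define its \emph{globalization}
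\[
\G_qX=\sum_{(a_p)}\varepsilon\bigl((a_p)\bigr)\prod_p b_{a_p}(q_p^{-1/2})\,\y^{a_p\deg p}\ \in\C[[\y]].
\]
We call $X$ \emph{self-dual} if $\G_qX=X|_{u=\sqrt q}$ for every $q$. We call $X$ \emph{dominant} if its coefficients lie in $\Z[u]$ and $X\equiv1+u\sum y_i \pmod{u^2}$.

If every exponent of $X$ pairs evenly with every exponent of $X'$, the sign $\varepsilon$ factors. If all exponents are multiples of one vector $a$, the sign is trivial. This gives the two rules
\begin{equation}\label{rules}
\G_q(XX')=\G_qX\cdot\G_qX',\qquad \G_q\,\frac1{1-u^k\y^a}=\frac1{1-q^{1-k/2}\y^a},
\end{equation}
the second by the case $g=1$ of \eqref{Lfe}.

\begin{prop}\label{reduce}
At most one system of weights satisfies the axioms. If $X$ is self-dual and dominant, and $b_{k\alpha}=u^k$ for all simple roots $\alpha$ and all $k\geq0$, then such a system exists, and $Z(\x)$ is $X$ evaluated at $u=\sqrt q$, $\y=\sqrt q\,\x$.
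\end{prop}

\begin{proof}
For $|a|\geq2$, separate the $q$ tuples $p^a$ with $p$ linear from the other terms of $c_a(q)$:
\begin{equation}\label{split}
c_a(q)=qH(T^a)+\Sigma_a(q).
\end{equation}
By \eqref{twist}, $\Sigma_a(q)$ involves only the weights $H(p^{a'})$ with $|a'|<|a|$. Two systems satisfying the axioms agree for $|a|\leq1$. If they agree in heights below $|a|$, the difference $d$ of their polynomials $c_a$ satisfies $d(q)=q^{|a|+1}d(1/q)$. By Axiom \ref{ax3}, the two sides have no degree in common. So $d=0$, and uniqueness follows by induction.

Given $X$, put $h_a(v)=v^{|a|}b_a(1/v)$, set $H(p^a)=h_a(\sqrt{q_p})$, and extend $H$ by \eqref{twist}. Self-duality says that $c_a(q)=q^{|a|/2}b_a(\sqrt q)$. All four axioms follow once we know that $h_a\in\Z[v^2]$.

This is clear for $|a|\leq1$. Let $|a|\geq 2$, and assume it in smaller heights, so that the terms of $\Sigma_a(q)$ are integers. If $q$ is a prime greater than $|a|$, the translations $T\mapsto T+c$ permute the tuples freely and preserve $H$. Hence $\Sigma_a(q)/q$ is an integer. By \eqref{split}, it is the value at $v=\sqrt q$ of
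\[
v^{|a|-2}b_a(v)-h_a(v)\in\Z[v^{\pm1}].
\]
This holds for infinitely many primes $q$. The odd part of this Laurent polynomial therefore vanishes, because $\sqrt q$ is irrational. So does its part of negative degree, which takes integer values tending to zero. By dominance, the first summand has only degrees $\geq|a|$ and the second only degrees $\leq|a|-2$. Thus $h_a\in\Z[v^2]$.
\end{proof}

\section{The Functional Equations}\label{fes}

\subsection{The Family of Solutions}

Let $X=\sum b_a\y^a$ be a power series over a commutative ring with a chosen element $u$; we put $b_a=0$ unless $a\geq0$. Fix a simple root $\alpha$ and write $z=\y^\alpha$. Each coset of $\Z\alpha$ in $\Lambda$ contains exactly one point whose pairing with $\alpha$ is $0$ or $-1$. We say that $X$ satisfies the \emph{$\alpha$-equation} if
\begin{equation}\label{shape}
X=\sum_{\ip a\alpha=0}\y^a\,\frac{P_a(z)}{1-uz}+\sum_{\ip a\alpha=-1}\y^aP_a(z)
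\end{equation}
with symmetric Laurent polynomials $P_a$. For $u=\sqrt q$ and $\y=\sqrt q\,\x$, this is the formal version of \eqref{globalfe}. Equivalently, for all $a\in\Lambda$,
\begin{equation}\label{rec}
b_a=\begin{cases}b_{\sigma_\alpha a-\alpha}&\ip a\alpha\text{ odd},\\ b_{\sigma_\alpha a}-u\,b_{\sigma_\alpha a-\alpha}+u\,b_{a-\alpha}&\ip a\alpha\text{ even}.\end{cases}
\end{equation}
A \emph{solution} is a series satisfying the $\alpha$-equation for every $\alpha$. The form \eqref{shape} is preserved under multiplication by any $\sigma_\alpha$-invariant power series whose exponents pair evenly with $\alpha$, in particular by any series in $t$. Also, $P_0$ is symmetric and has no negative powers, so it is constant. Hence
\begin{equation}\label{axis}
P_0=b_0,\qquad b_{k\alpha}=u^kb_0\quad(k\geq0).
\end{equation}
The \emph{diagonal} of $X$ is $\diag X=\sum_m b_{m\delta}t^m$.

\begin{lemma}\label{rigid}
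A solution is determined by its diagonal. If $X_0$ is a solution with constant term $1$, the solutions are exactly the series $F(t)X_0$.
\end{lemma}

\begin{proof}
For $a\notin\Z\delta$, choose $\alpha$ as in \eqref{descent}. Then \eqref{rec} expresses $b_a$ through coefficients of smaller height. For the second statement, given $X$, take $F=\diag X/\diag X_0$.
\end{proof}

\subsection{The Averaged Solution}

Fix a real number $u>1$. The products
\[
\Delta=\prod_{\gamma\in\Phi^+}(1-\y^{2\gamma}),\qquad D=\Delta\prod_{\gamma\in\Phi^+}(1-u^2\y^{2\gamma})
\]
are holomorphic on $\Omega$. Let $\epsilon_i$ change the sign of $y_j$ for each $j\sim i$. The Chinta--Gunnells operators are
\begin{equation}\label{Si}
S_if=A_+(y_i)\,\sigma_if+A_-(y_i)\,\sigma_i\epsilon_if,\qquad A_\pm(z)=\frac12\left(\frac{1-u/z}{1-uz}\pm\frac1z\right).
\end{equation}
For $u=\sqrt q$, the two equations \eqref{globalfe} together say that $S_iZ=Z$.

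It is immediate that $S_i^2=1$, and that $S_i$ and $S_j$ commute when $i\not\sim j$. For $i\sim j$ we quote the $A_2$ case of \cite[Lemma 3.2]{CG}: \emph{$S_iS_jS_i=S_jS_iS_j$ on $\C(y_i,y_j)$.} (See \cite[\S2]{DIPP} for this normalization.) The identity extends to $\C(\y)$. Indeed, $\C(\y)$ is spanned by $1,y_i,y_j,y_iy_j$ over the field fixed by $\epsilon_i$ and $\epsilon_j$, and both sides are semilinear over that field for the automorphism $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$. We thus have an action $w\mapsto S_w$ of $W$ on $\C(\y)$.

\begin{prop}\label{avg}
There is a holomorphic function $N$ on $\Omega$ with $N(0)=1$ such that $\Zavg=N/D$ is fixed by every $S_i$. The Taylor series of $\Zavg$ is a solution.
\end{prop}

\begin{proof}
Put $\Zavg=\sum_{w\in W}S_w(1)/w\Delta$. Since $\Delta$ is even in each variable, each $S_i$ permutes the terms. We have $w\Delta=\Delta\prod_{\gamma\in I(w)}(-\y^{-2\gamma})$. Expanding $S_w(1)$ along a reduced word, we find that $D\,S_w(1)/w\Delta$ is a sum of $2^{\#I(w)}$ products
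\[
\prod_{\gamma\in\Phi^+\setminus I(w)}(1-u^2\y^{2\gamma})\prod_{\gamma\in I(w)}B_\pm(\pm\y^\gamma),\qquad B_\pm(z)=-z^2(1-u^2z^2)A_\pm(z).
\]
The $B_\pm$ are polynomials vanishing at $0$. Fix a compact subset of $\Omega$, and let $m_\gamma$ be the maximum of $|\y^\gamma|$ on it. There, $D$ times the term indexed by $w$ is bounded by $C'\prod_{\gamma\in I(w)}Cm_\gamma$, with $C,C'$ independent of $w$. As $I(w)$ determines $w$, these bounds sum to at most $C'\prod_{\gamma\in\Phi^+}(1+Cm_\gamma)<\infty$. So $N=D\Zavg$ is holomorphic. Only $w=1$ contributes at the origin.

Now let $\alpha=e_i$ and $z=y_i$, and expand $\Zavg$ in the other variables. The function $D$ is $(1-z^2)(1-u^2z^2)$ times a holomorphic function equal to $1$ on the $z$-axis. Hence \eqref{shape} holds with functions $P_a$ meromorphic on $\C$, having at most simple poles at $\pm1$ and $\pm1/u$, and no others except at $0$. Invariance under $S_i$ gives $P_a(z)=P_a(1/z)$. This rules out poles at $\pm1/u$, since there are none at $\pm u$. It also rules out poles at $\pm1$, where it forces even order. So $P_a$ is meromorphic on the Riemann sphere with poles only at $0$ and $\infty$; that is, it is a Laurent polynomial.
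\end{proof}

\begin{cor}\label{basic}
There is a solution $Z^\circ$ over the polynomial ring $\Z[u]$ with diagonal $1$. It is dominant.
\end{cor}

\begin{proof}
Prescribe the diagonal, and define each remaining coefficient by one height-reducing instance of \eqref{rec}. For every real $u>1$ the result is $\Zavg/\diag\Zavg$, so all instances of \eqref{rec} hold identically in $u$. Modulo $u^2$, the series $1+u\sum y_i$ has the form \eqref{shape} for every $\alpha$. By Lemma \ref{rigid} over $\Z[u]/(u^2)$, it is the reduction of $Z^\circ$.
\end{proof}

\section{Residues}

\subsection{Definition of the Residue}

From now on we invert $u$. The \emph{residue} of a solution $X$ at $\alpha$ is the power series
\[
R_\alpha X=\sum_{a\in\alpha^\perp}r_\alpha(a)\,\y^a,\qquad r_\alpha(a)=P_a(1/u),
\]
with $P_a$ as in \eqref{shape}. The series $R_\alpha X$ and $(1-uz)X$ agree after the substitution $z=1/u$, which explains the name. For fixed $a$ and all large $k$, \eqref{shape} gives
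\begin{equation}\label{stable}
b_{a+k\alpha}=u^kr_\alpha(a)\quad\text{if }\ip a\alpha=0,\qquad b_{a+k\alpha}=0\quad\text{if }\ip a\alpha\text{ is odd}.
\end{equation}
The operation $R_\alpha$ preserves constant terms and commutes with multiplication by series in $t$. By Lemma \ref{rigid}, \emph{a solution with constant term $1$ is determined by any one of its residues.}

\subsection{From Local to Global}

\begin{prop}\label{localglobal}
Let $X$ be a solution over $\Z[u^{\pm1}]$ with constant term $1$. Then $\G_qX$ is a solution with parameter $u=\sqrt q$, and $R_\alpha\G_qX=\G_qR_\alpha X$.
\end{prop}

\begin{proof}
Let $v=\sqrt q$ and $u_p=v^{-\deg p}$. Write the families in the definition of $\G_qX$ as $(a_p+k_p\alpha)$ with $\ip{a_p}\alpha\in\{0,-1\}$. Fix $(a_p)$, let $g$ be the product of the $p$ with $\ip{a_p}\alpha=-1$, and put $A=\sum a_p\deg p$. Then $\ip A\alpha=-\deg g$, and
\[
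\varepsilon\bigl((a_p+k_p\alpha)\bigr)=\varepsilon\bigl((a_p)\bigr)\prod_p\eta_p^{k_p},\qquad \eta_p=\prod_{p'\mid g,\ p'\neq p}\res{p'}p=\pm1.
\]
By \eqref{shape}, summing over the $k_p$ gives
\[
\varepsilon\bigl((a_p)\bigr)\,\y^A\,L(z/v,\chi_g)\prod_pP_{a_p}(\eta_pz^{\deg p})\big|_{u=u_p}.
\]
The last product is finite by \eqref{axis}, and is symmetric in $z$. Each monomial in the variables other than $z$ arises from finitely many families $(a_p)$, so we may treat them one at a time, using \eqref{Lfe}.

If $\deg g=2k+1$, we get a term of the second kind in \eqref{shape}, based at $A+k\alpha$. If $\deg g=2k+2$, the identity
\[
1-z/v=z\cdot\frac{z+z^{-1}-v-v^{-1}}{1-vz}
\]
gives a term of the first kind, based at $A+(k+1)\alpha$, whose numerator vanishes at $z=1/v$. If $g=1$, all $\eta_p$ are $1$, and we get a term of the first kind based at $A$. Thus $\G_qX$ satisfies the $\alpha$-equation, and only families with all $a_p\in\alpha^\perp$ contribute to its residue. For these, the factor at $p$ takes the value $P_{a_p}(u_p)=P_{a_p}(1/u_p)=r_\alpha(a_p)|_{u=u_p}$ at $z=1/v$. Their sum is $\G_qR_\alpha X$.
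\end{proof}

\subsection{A Symmetry Between Adjacent Vertices}

Let $\alpha,\beta$ be adjacent simple roots, and put $w=\sigma_\alpha\sigma_\beta$. Then $w\alpha=\beta$, and $w$ maps $a\in\alpha^\perp$ to
\[
a'=a-\ip a\beta(\alpha+\beta)\in\beta^\perp.
\]

\begin{prop}\label{slide}
For every solution and every $a\in\alpha^\perp$,
\begin{equation}\label{slideeq}
r_\alpha(a)-u\,r_\alpha(a-\alpha-2\beta)=r_\beta(a')-u\,r_\beta(a'-2\alpha-\beta).
\end{equation}
\end{prop}

\begin{proof}
Take a large $k\equiv\ip a\beta \pmod 2$, and let
\[
d=\sigma_\beta(a+k\alpha)=\sigma_\alpha(a'+k\beta).
\]
Both $\ip d\alpha=k+\ip a\beta$ and $\ip d\beta=k-\ip a\beta$ are even. Apply the even case of \eqref{rec} for $\beta$ at $d$, and then the odd case for $\alpha$ at $d-\beta$:
\[
b_d=b_{a+k\alpha}-u\,b_{a-\beta+k\alpha}+u\,b_{d-\beta},\qquad b_{d-\beta}=b_{a'-2\alpha-\beta+k\beta}.
\]
By \eqref{stable}, the term $b_{a-\beta+k\alpha}$ vanishes and
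\[
u^{-k}b_d=r_\alpha(a)+u\,r_\beta(a'-2\alpha-\beta).
\]
Exchanging $(\alpha,a)$ with $(\beta,a')$ leaves $d$ unchanged, so also $u^{-k}b_d=r_\beta(a')+u\,r_\alpha(a-\alpha-2\beta)$.
\end{proof}

\section{The Residue Formula}

\begin{thm}\label{residuethm}
For each $\Gamma$ there is a unique solution $Z_\Gamma$ over $\Z[u]$ satisfying \eqref{formula} for every simple root $\alpha$. It is dominant.
\end{thm}

Both the statement and its proof are inductive on the rank. If a component $\Psi$ of $\Phi\cap\alpha^\perp$ has type $\tilde A_1$, we set
\[
Z_\Psi=\prod_{\gamma\in\Psi^+}(1-u\y^\gamma)^{-1}.
\]
Otherwise, $Z_\Psi$ is the series already attached to the diagram of $\Psi$, with its variables replaced by the monomials $\y^\gamma$ for the simple roots $\gamma$ of $\Psi$. By uniqueness, this does not depend on how the diagram is labeled. The induction starts at $\tilde A_2$, where $\Phi\cap\alpha^\perp$ is empty. We write the right side of \eqref{formula} as $G(t)M_\alpha$, where
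\[
G(t)=\prod_{m\geq1}\frac1{(1-t^{2m})(1-u^2t^{2m})},\qquad M_\alpha=\prod_{\substack{\gamma\in\Phi^+\\ \ip\gamma\alpha=-1}}\frac1{1-u\y^{2\gamma+\alpha}}\ \prod_\Psi Z_\Psi.
\]

\subsection{The Off-Diagonal Part}

\begin{prop}\label{offdiagonal}
There is a series $G^\circ(t)$ such that $R_\alpha Z^\circ=G^\circ(t)M_\alpha$ for every $\alpha$.
\end{prop}

\begin{proof}
Consider families of power series $\sum_{a\in\alpha^\perp}r_\alpha(a)\y^a$, one for each simple root $\alpha$, such that
\begin{itemize}
\item[(i)] the series indexed by $\alpha$ satisfies the $\beta$-equation whenever $\beta\perp\alpha$;
\item[(ii)] the relation \eqref{slideeq} holds whenever $\alpha$ and $\beta$ are adjacent.
\end{itemize}
Such families form a module over the power series in $t$. The family $(R_\alpha Z^\circ)$ satisfies (ii) by Proposition \ref{slide}. It satisfies (i) by \eqref{stable} and the recurrence for $\beta$ at $a+k\alpha$, with $k$ large.

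We check the same for $(M_\alpha)$. If $\beta\perp\alpha$, then $\beta$ is a simple root of one component $\Psi$, and $Z_\Psi$ satisfies the $\beta$-equation. In type $\tilde A_1$ this is because $(1-u\y^\beta)Z_\Psi$ is $\sigma_\beta$-invariant, with exponents pairing evenly with $\beta$. The series $M_\alpha/Z_\Psi$ has these same two properties, as $\sigma_\beta$ fixes $\alpha$ and permutes $\Phi^+\setminus\{\beta\}$. This gives (i).

If $\alpha,\beta$ are adjacent, $w=\sigma_\alpha\sigma_\beta$ changes the sign only of the roots $\pm\beta$ and $\pm(\alpha+\beta)$, with $w\beta=-\alpha-\beta$ and $w(-\alpha-\beta)=\alpha$. So it maps $\Phi^+\cap\alpha^\perp$ isometrically onto $\Phi^+\cap\beta^\perp$, and carries each $Z_\Psi$ to $Z_{w\Psi}$. It also maps
\[
\{\gamma\in\Phi^+:\ip\gamma\alpha=-1\}\setminus\{\beta\}\quad\text{onto}\quad\{\gamma\in\Phi^+:\ip\gamma\beta=-1\}\setminus\{\alpha\}.
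\]
Hence it carries $(1-u\y^{\alpha+2\beta})M_\alpha$ to $(1-u\y^{2\alpha+\beta})M_\beta$, which is (ii).

Now choose $G^\circ$ so that $R_{e_1}Z^\circ-G^\circ M_{e_1}$ has zero diagonal, and let $r_\alpha(a)$ denote the coefficients of the family $(R_\alpha Z^\circ-G^\circ M_\alpha)$. Suppose that some $r_\alpha(a)\neq0$, and choose the pair $(\alpha,a)$ with $|a|$ minimal. If $a\notin\Z\delta$, take $\beta$ with $\ip a\beta>0$; then $\beta\neq\alpha$. Either (i) or (ii) expresses $r_\alpha(a)$ through coefficients of smaller height, which is a contradiction. So $a\in\Z\delta$. Then $a'=a$, and by minimality (ii) says that $r_\alpha(a)$ takes the same value at any two adjacent vertices. As $\Gamma$ is connected, $r_\alpha(a)=r_{e_1}(a)=0$, again a contradiction.
\end{proof}

\subsection{The Diagonal Part}

\begin{prop}\label{diagonal}
The series $\diag R_\alpha Z^\circ$ has coefficients in $\Z[u^2]$. At $u=0$ it equals $\prod_{m\geq1}(1-t^{2m})^{-1}$.
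\end{prop}

\begin{proof}
Let $b_a$ be the coefficients of $Z^\circ$. We claim that
\begin{equation}\label{order}
\text{if } u^j \text{ occurs in } b_a,\text{ then } j\geq\|a\| \text{ and } j\equiv\|a\|^2 \pmod 2.
\end{equation}
This is clear for $a\in\Z\delta$. Otherwise choose $\beta$ with $\nu=\ip a\beta>0$. Then
\begin{equation}\label{norms}
\|\sigma_\beta a\|=\|a\|,\qquad\|\sigma_\beta a-\beta\|^2=\|a\|^2+\nu+1,\qquad\|a-\beta\|^2=\|a\|^2-\nu+1,
\end{equation}
and $\|a-\beta\|\geq\|a\|-1$. So \eqref{order} follows from \eqref{rec} by induction on the height.

For a root $\gamma$ and $k\geq0$ we have $\|k\gamma+m\delta\|=k$. By \eqref{order}, the series $u^{-k}\sum_{m\in\Z}b_{k\gamma+m\delta}\,t^m$ has coefficients in $\Z[u^2]$. Let $Q_k(\gamma)$ be its value at $u=0$, so that $Q_0(\gamma)=1$. By \eqref{stable}, it remains to find the coefficientwise limit of $Q_k(\alpha)$ as $k\to\infty$.

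Let $k\geq1$. Suppose that $\gamma$ is a root with $1<|\gamma|<|\delta|$, and choose $\beta$ with $\ip\gamma\beta>0$. Since $\gamma-\beta\notin\Z\delta$, the Cauchy--Schwarz inequality gives $\ip\gamma\beta=1$. Apply \eqref{rec} for $\beta$ at $a=k\gamma+m\delta$, where $\nu=k$. By \eqref{order} and \eqref{norms}, only the term $b_{\sigma_\beta a}$ can contain $u^k$. Hence $Q_k(\gamma)=0$ for odd $k$, and $Q_k(\gamma)=Q_k(\gamma-\beta)$ for even $k$. In the even case we may repeat this until we reach a simple root.

For a simple root $\alpha$, the even case of \eqref{rec} at $k\alpha+m\delta$ gives in the same way
\[
Q_k(\alpha)=Q_{k-1}(\alpha)+t^kQ_k(\delta-\alpha).
\]
The previous paragraph applies to $\delta-\alpha$, because $|\delta|\geq3$. So the last term vanishes for odd $k$, and for even $k$ it is $t^kQ_k(\alpha')$ for some simple root $\alpha'$. Iterating, and using induction on $k$, we get $Q_k(\alpha)=\prod_{1\leq m\leq k/2}(1-t^{2m})^{-1}$ for every $\alpha$.
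\end{proof}

\begin{proof}[Proof of Theorem \ref{residuethm}]
By induction, $M_\alpha$ has coefficients in $\Z[u]$. Modulo $u^2$, its nonzero exponents are roots or vectors $2\gamma+\alpha$, of norm $1$ or $\sqrt3$. Hence $\diag M_\alpha\equiv1\pmod{u^2}$. By Propositions \ref{offdiagonal} and \ref{diagonal}, the series $G^\circ=\diag R_\alpha Z^\circ/\diag M_\alpha$ has coefficients in $\Z[u]$, has constant term $1$, and is congruent to $G$ modulo $u^2$. Therefore
\[
Z_\Gamma=(G/G^\circ)\,Z^\circ
\]
satisfies \eqref{formula}, and it is dominant by Corollary \ref{basic}. It is unique because a solution is determined by its residue.
\end{proof}

\subsection{Proof of the Main Theorem}

We prove by induction on the rank that $Z_\Gamma$ is self-dual, and that for $u=\sqrt q$ it is a quotient of two holomorphic functions on $\Omega$, each equal to $1$ at the origin. Fix $\alpha=e_i$.

\medskip\noindent\emph{The axioms.}
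By \eqref{rules}, $G$ is self-dual, and so is any factor $(1-u\y^a)^{-1}$. The $Z_\Psi$ not of type $\tilde A_1$ are self-dual by induction, because the substitution defining them preserves the pairing. Exponents from different factors pair evenly: $2\gamma+\alpha$ pairs evenly with all of $\alpha^\perp$, distinct components are orthogonal, and roots in a component of type $\tilde A_1$ pair to $\pm2$. So $R_\alpha Z_\Gamma$ is self-dual, by \eqref{formula} and \eqref{rules}.

By Proposition \ref{localglobal}, $\G_qZ_\Gamma$ and $Z_\Gamma|_{u=\sqrt q}$ are then solutions with the same residue, so they are equal. Thus $Z_\Gamma$ is self-dual and dominant. In view of \eqref{axis}, Proposition \ref{reduce} shows that $Z_\Gamma$ gives the unique series satisfying the axioms.

\medskip\noindent\emph{Continuation and functional equations.}
Let $u=\sqrt q$. By \eqref{formula} and induction, $R_\alpha Z_\Gamma=f/g$, where $f$ and $g$ are holomorphic on $\Omega$, have constant term $1$, and have exponents in $\alpha^\perp$. By Lemma \ref{rigid} and Proposition \ref{avg}, $Z_\Gamma=F(t)N/D$ for a formal series $F$ with $F(0)=1$. Writing $D=(1-uy_i)D_1$, we have
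\begin{equation}\label{compare}
F(t)\,N=(1-uy_i)Z_\Gamma\cdot D_1.
\end{equation}
Each factor here is a series in the $y_j$, $j\neq i$, whose coefficients are entire in $y_i$ (we count $(1-uy_i)Z_\Gamma$ as one factor). So we may substitute $y_i=1/u$ and $y_j=s$ for all $j\neq i$. Denote this substitution by a bar; it sends $t$ to a monomial $cs^d$ with $c>0$ and $d\geq1$. We obtain
\[
F(cs^d)\,\bar N\,\bar g=\bar f\,\bar D_1.
\]
The four barred functions are holomorphic for $|cs^d|<1$, and the right side equals $2(1-u^{-2})\neq0$ at $s=0$. So $F(cs^d)$ converges near $0$ and continues meromorphically to that disc. The continuation is invariant under multiplying $s$ by $d$th roots of unity, so $F$ is meromorphic for $|t|<1$. In particular $F$ is a quotient of holomorphic functions on the unit disc equal to $1$ at $0$, which completes the induction. Since $t$ is fixed by every $\sigma_j$ and $\epsilon_j$, the function $Z_\Gamma=F(t)\Zavg$ is fixed by every $S_j$. These are the equations \eqref{globalfe}.

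\medskip\noindent\emph{The natural boundary.}
By \eqref{compare} and \eqref{axis}, $(1-uy_i)Z_\Gamma$ is holomorphic with value $1$ at the point of the $y_i$-axis where $y_i=1/u$. So $Z_\Gamma$ has a pole along $y_i=1/u$, for each $i$. More generally, for each $\gamma\in\Phi^+$ it has a pole along some component of $V_\gamma=\{\y\in\Omega:\y^\gamma=\pm1/u\}$. Indeed, if $\gamma$ is not simple, some $\sigma_j\gamma$ is a positive root of smaller height, different from $e_j$. If $Z_\Gamma$ had no pole along $V_\gamma$, then \eqref{Si} and $Z_\Gamma=S_jZ_\Gamma$ would show that it has none along $V_{\sigma_j\gamma}$. The claim follows by induction on the height.

Now take a point with $|t|=1$, and choose $i$ with $|y_i|\geq1$ there. Since $e_i$ and $\delta$ extend to a basis of $\Lambda$, we may use $y_i$ and $t$ as two coordinates on $(\C^\times)^{n+1}$. For $m\geq1$, the two hypersurfaces $y_it^m=\pm1/u$ in $\Omega$ are therefore irreducible, and at least one of them is polar. As $m\to\infty$, the $m$th roots of $\pm1/(uy_i)$ approach every point of the unit circle from inside. So each neighborhood of our point meets infinitely many of these polar hypersurfaces, and $Z_\Gamma$ cannot be meromorphic at it.

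Since $\Omega$ is the domain $|\x^\delta|<q^{-|\delta|/2}$, Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BD} A.~Bucur and A.~Diaconu, \emph{Moments of quadratic Dirichlet L-functions over rational function fields}, Moscow Math. J. \textbf{10} (2010), 485--517.

\bibitem{CG} G.~Chinta and P.~E. Gunnells, \emph{Weyl group multiple Dirichlet series constructed from quadratic characters}, Invent. Math. \textbf{167} (2007), 327--353.

\bibitem{DIPP} A.~Diaconu, B.~Ion, V.~Pa\c sol, and A.~A. Popa, \emph{Residues of quadratic Weyl group multiple Dirichlet series}, arXiv:2307.06223.

\bibitem{DP} A.~Diaconu and V.~Pa\c sol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem{DPP} A.~Diaconu, V.~Pa\c sol, and A.~A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, arXiv:2111.11062.

\bibitem{K} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

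\bibitem{LZ} K.-H. Lee and Y.~Zhang, \emph{Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, Trans. Amer. Math. Soc. \textbf{367} (2015), 597--625.

\bibitem{M} I.~G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{PW} A.~A. Popa and J.~Walsh, \emph{A decomposition of Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, arXiv:2607.11834.

\bibitem{R} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol.~210, Springer, 2002.

\bibitem{S} W.~Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, arXiv:2209.13072.

\bibitem{SW} W.~Sawin and I.~Whitehead, \emph{Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra}, arXiv:2507.08662.

\bibitem{W1} I.~Whitehead, \emph{Multiple Dirichlet series for affine Weyl groups}, Ph.D. thesis, Columbia University, 2014, arXiv:1406.0573.

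\bibitem{W2} I.~Whitehead, \emph{Affine Weyl group multiple Dirichlet series: type $\tilde A$}, arXiv:1408.0937.

\end{thebibliography}

\end{document}
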